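\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sch}{{\sf Sch}_\tau}
\newcommand{\sine}{\mathrm{Sine}_\beta}
\newcommand{\us}{\underline s}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{A short proof of the scaling limit of the critical\\
one-dimensional random Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

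\begin{document}
\maketitle

\begin{abstract}
Kritchevski, Valk\'o and Vir\'ag proved that the transfer matrices of
a random Schr\"odinger operator on $n$ sites, with potential of size
$n^{-1/2}$, converge to the solution of a stochastic differential
equation. We derive their theorem from Donsker's theorem and one
second moment estimate. The estimate constructs the limit as an entire
function of the spectral parameter, and gives convergence locally
uniformly in this parameter and in time. No martingale problem,
stochastic flow or compactness argument is needed.

Delocalization and the $\sch$ limit of the eigenvalues follow. With
one more lemma we obtain the $\sine$ limit for the decaying potential.
\end{abstract}

\section{Introduction}

Let $H_n$ be the operator on $\R^n$ given by
\[
(H_n\psi)_\ell=\psi_{\ell-1}+\psi_{\ell+1}+v_\ell\psi_\ell,
\qquad \psi_0=\psi_{n+1}=0 .
\]
Its potential is $v_\ell=\sigma\omega_\ell/\sqrt n$ in the {\bf
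critical model} and $v_\ell=\sigma\omega_\ell/\sqrt\ell$ in the {\bf
decaying model}. Throughout, $\sigma>0$ and the $\omega_\ell$ are
independent, with $\E\omega_\ell=0$, $\E\omega_\ell^2=1$ and
$\sup_\ell\E|\omega_\ell|^3<\infty$.

The bulk scaling limits of both models were found by Kritchevski,
Valk\'o and Vir\'ag \cite{KVV}. Their main result, Theorem
\ref{t:main} below, is a diffusion limit for the transfer matrices. We
give it a shorter proof, which is contained in Section
\ref{s:transfer}, and then deduce the limits of the spectrum. The first
four statements are numbered as in \cite{KVV}.

\subsection*{The critical model}

Fix an energy $E\in(-2,2)$ and set
\[
\rho=(1-E^2/4)^{-1/2},\qquad z=E/2+i/\rho,\qquad \tau=(\sigma\rho)^2 .
\]
Let $\Lambda_n$ be the spectrum of $\rho n(H_n-E)$. For $\la\in\C$
the transfer matrices at energy $E+\la/(\rho n)$ are
\[
M^\la_\ell=T(E+\eps_\ell)\cdots T(E+\eps_1),\qquad
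T(x)=\mat x{-1}10,\qquad \eps_\ell=\frac{\la}{\rho n}-v_\ell .
\]
The entry $[M_n^\la]_{11}$ equals $\det(E+\la/(\rho n)-H_n)$, so its
zeros form $\Lambda_n$. We write $\|A\|^2=\operatorname{Tr}AA^*$.

\begin{thm}[Delocalization]\label{t:deloc}
For each $R$ there is a $c$ such that, for all $n$ and $t>0$, the
following has probability at least $1-c/t$. The bound
$\|M^\la_\ell\|^2<t$ holds for all $\ell\le n$ and $|\la|\le R$, and
every unit eigenvector $\psi$ with eigenvalue within $R/(\rho n)$ of
$E$ satisfies
\[
\frac{2}{(n+1)t^2}<|\psi_\ell|^2+|\psi_{\ell+1}|^2<\frac{2t^2}{n+1},
\qquad 0\le\ell\le n .
\]
\end{thm}

The free transfer matrix $T=T(E)$ is conjugate to a rotation:
\[
T=ZDZ^{-1},\qquad D=\mat{\bar z}00z,\qquad Z=\mat{\bar z}z11,\qquad
Z^{-1}=\frac{i\rho}2\mat1{-z}{-1}{\bar z}.
\]
Removing this rotation leaves $Q_\ell^\la=T^{-\ell}M_\ell^\la$. To
describe its limit, take independent standard Brownian motions
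$\cB,\cB_2,\cB_3$. Let $\cW=(\cB_2+i\cB_3)/\sqrt2$ if $E\ne0$ and
$\cW=i\cB_2$ if $E=0$, and put
\[
S^\la(t)=\frac12\mat{i\la t+i\cB(t)}{\cW(t)}
{\overline{\cW(t)}}{-i\la t-i\cB(t)} .
\]

\begin{thm}[Limit of the transfer matrices]\label{t:main}
The equation
\begin{equation}\label{e:Q}
dQ^\la=Z\,dS^\la\,Z^{-1}Q^\la,\qquad Q^\la(0)=I
\end{equation}
has a unique strong solution, which can be chosen continuous in
$(\la,t)\in\C\times[0,\infty)$ and entire in $\la$. This solution and
copies of the $H_n$ can be defined on one probability space so that,
for every $R$,
\[
\sup_{|\la|\le R,\ 0\le t\le\tau}
\big\|Q^\la_{\lfloor nt/\tau\rfloor}-Q^{\la/\tau}(t)\big\|\to0
\qquad\text{in probability.}
\]
\end{thm}

This contains both modes of convergence in \cite[Theorem 2]{KVV}:
uniform in $t$ for finitely many $\la$, and locally uniform in $\la$
for fixed $t$. It also contains the version for $E=0$ given there, and
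the joint convergence in $(\la,t)$ due to Rifkind and Vir\'ag \cite{RV}.

The proof in \cite{KVV} has four parts. Convergence for fixed $\la$
comes from a limit theorem for oscillating Markov chains, which rests
on the martingale problem. Analyticity of the limit comes from the
differentiability of stochastic flows. Tightness in $\la$ is proved
with a second regularization of $M^\la_\ell$. Finally, the theorems of
Montel and Prokhorov join these together. The papers \cite{RV,Han}
build on the same scheme. Related limits on strips appear in
\cite{VV3,BD,BBD,SV}. For fixed $\la$ one could instead invoke the
general stability theory of Kurtz and Protter \cite{KP}, but this leaves
the dependence on $\la$ to be dealt with. An early central limit
theorem for matrix products is that of Berger \cite{Be}.

We replace all four parts by one estimate. Cut time into $m$ blocks,
and within each block add the increments instead of multiplying them.
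The mean square error is $O(1/m)$, for every $n$ and also for the
limit. What remains is a polynomial in $\la$ and in the increments of a
random walk, to which Donsker's theorem applies.

The ingredients are classical. The estimate is the usual error bound
for the Euler scheme, which goes back to Maruyama \cite{Ma}, and
approximation by step functions also underlies \cite{KP}. Averaging over
a circle in the $\la$-plane is used in \cite{KVV} to bound the transfer
matrices. The saving comes from averaging the \emph{error of the scheme}
over the circle: this settles analyticity and convergence together.

\begin{cor}\label{c:zeros}
If $z^{n_j}$ converges, then $T^{n_j}$ has a limit $\tilde T$, and
$M^\la_{n_j}$ converges in law to $\tilde TQ^{\la/\tau}(\tau)$, locally
uniformly in $\la$. The point process $\Lambda_{n_j}$ converges in law
to the zeros of $\la\mapsto[\tilde TQ^{\la/\tau}(\tau)]_{11}$.
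\end{cor}

\begin{cor}\label{c:sch}
Let $E\neq0$. The system
\begin{equation}\label{e:phi}
d\varphi^\la=\la\,dt+d\cB+\re[e^{-i\varphi^\la}d\cW],\qquad
\varphi^\la(0)=0,\qquad\la\in\R,
\end{equation}
has a unique strong solution, which is real-analytic and strictly
increasing in $\la$ for all $t>0$. Moreover, in law,
\[
\Lambda_n-\arg(z^{2n+2})\ \Rightarrow\
\sch:=\{\la:\varphi^{\la/\tau}(\tau)\in2\pi\Z\}.
\]
\end{cor}

\subsection*{The decaying model}

We recall the bulk limit of the $\beta$-ensembles from
\cite[Section 2.1 and Proposition 9]{VV}. Let $\cZ$ be a complex
Brownian motion with standard real and imaginary parts, and solve
\begin{equation}\label{e:sine}
d\alpha^\la=\la\tfrac\beta4e^{-\beta s/4}\,ds
+\re[(e^{-i\alpha^\la}-1)\,d\cZ],\qquad\alpha^\la(0)=0 .
\end{equation}
For each $\la\in\R$, almost surely, $\alpha^\la(s)/2\pi$ converges to an
integer $g(\la)$ as $s\to\infty$. The right-continuous version of $g$
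is the counting function of the point process $\sine$.

List the sites of the decaying model backwards, so that
$v_\ell=\sigma\omega_{n+1-\ell}/\sqrt{n+1-\ell}$. This does not change
$\Lambda_n$.

\begin{thm}\label{t:decay}
Let $0<|E|<2$. In the decaying model $Q^\la_{\lfloor nt\rfloor}$
converges in law, locally uniformly on $\C\times[0,1)$, to the solution
of \eqref{e:Q} with $d\cB$ and $d\cW$ multiplied by
$\sqrt{\tau/(1-t)}$. Moreover, $\Lambda_n\Rightarrow\sine$ with
$\beta=8/\tau$.
\end{thm}

The second claim is proved in outline in \cite{KVV}, by adapting the
estimates of \cite{VV}. As in those papers, we match phases coming from
the two ends. Our control of the far end needs only a first moment
bound. Analogous limits are known for CMV matrices \cite{KS} and for
operators in the continuum \cite{KN,Na}.

\begin{rem}
We correct two constants in the July 2011 arXiv version of \cite{KVV}.
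There, Corollary \ref{c:sch} has an extra shift by $\pi$. Our shift
agrees with \cite{RV}, and with the eigenvalues $2\cos(\pi k/(n+1))$ of
the free operator. Also, $\beta$ is given there as $2/\tau$; the time
change in Section \ref{s:decay} yields $8/\tau$.
\end{rem}

Section \ref{s:transfer} proves Theorem \ref{t:main}. Section
\ref{s:points} deduces Theorem \ref{t:deloc} and the two corollaries,
and Section \ref{s:decay} treats the decaying model. The finer
properties of the limit processes studied in \cite{KVV} are not
discussed here.

\section{Convergence of the transfer matrices}\label{s:transfer}

Let $h=\tau/n$, and change basis and scale by setting
\[
X_n^\la(t)=Z^{-1}Q^{\tau\la}_{\lfloor t/h\rfloor}Z,\qquad
X^\la(t)=Z^{-1}Q^\la(t)Z .
\]
For a matrix function $F$ of $(\la,t)$ let
$\|F\|_R=\sup_{|\la|\le R,\,0\le t\le\tau}\|F^\la(t)\|$. Our goal is
$\|X_n-X\|_R\to0$. Direct multiplication gives
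\[
T(E+\eps)T^{-1}=I+\mat0\eps00,\qquad
Z^{-1}T^{-\ell}\mat0100T^\ell Z
=\frac{i\rho}2\mat1{z^{2\ell}}{-\bar z^{2\ell}}{-1}.
\]
Hence at time $\ell h$ the process $X^\la_n$ is multiplied on the left
by $I+\Delta^\la_\ell$, where
\[
\Delta_\ell^\la=\frac i2\big(\la h-\sqrt h\,\omega_\ell\big)
\mat1{z^{2\ell}}{-\bar z^{2\ell}}{-1}.
\]
Put $S_n^\la(t)=\sum_{\ell\le t/h}\Delta_\ell^\la$. The pairs
$(S_n^\la,X_n^\la)$ and $(S^\la,X^\la)$ then satisfy the same equation,
\begin{equation}\label{e:lin}
X(t)=I+\int_{(0,t]}dS(s)\,X(s-).
\end{equation}
In the second case the coefficients are Lipschitz. So for each fixed
$\la$, It\^o's theorem gives a unique strong solution, and
$\E\sup_{t\le\tau}\|X^\la(t)\|^2<\infty$.

\subsection*{The random walk}

We use Donsker's theorem for triangular arrays
\cite[Theorem VIII.3.33]{JS}. Consider step processes on a compact
interval whose jumps are independent centered vectors in $\R^d$ at
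deterministic times. Suppose that the sum of the third absolute moments
of the jumps tends to $0$, and that the covariance at each time $t$
tends to a continuous function $\Sigma(t)$. Then the processes converge
in law to the continuous centered Gaussian process with independent
increments and covariance $\Sigma(t)$.

Since $z^2\ne1$, the partial sums of $z^{2\ell}$ are bounded. Thus, up
to an error $O(|\la|h)$, the matrix $S_n^\la$ is $S^\la$ with $\cB,\cW$
replaced by
\[
\cB_n(t)=-\sqrt h\sum_{\ell\le t/h}\omega_\ell,\qquad
\cW_n(t)=-i\sqrt h\sum_{\ell\le t/h}z^{2\ell}\omega_\ell .
\]
The third moments add up to $O(n^{-1/2})$, and
\[
\E\cB_n^2=\E|\cW_n|^2\to t,\qquad
\E\cB_n\cW_n=ih\sum_{\ell\le t/h}z^{2\ell}\to0,\qquad
\E\cW_n^2=-h\sum_{\ell\le t/h}z^{4\ell}.
\]
The last sum tends to $0$ if $E\ne0$, and to $-t$ if $E=0$. Therefore
$(\cB_n,\cW_n)\Rightarrow(\cB,\cW)$. The limit is continuous, so by
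Skorokhod's representation we may assume that
\begin{equation}\label{e:donsker}
\|S_n-S\|_R\to0\qquad\text{almost surely, for every }R.
\end{equation}
The jumps of $\cB_n$ determine the potential, so this couples the $H_n$
as well.

\subsection*{The block estimate}

Let $t_k=k\tau/m$, and let $\us$ denote the last $t_k$ strictly before
$s$. For a path $S$ define $\Phi_mS$ on $[0,\tau]$ by
\[
\Phi_mS(0)=I,\qquad
\Phi_mS(t)=\big(I+S(t)-S(t_k)\big)\,\Phi_mS(t_k)
\quad\text{for }t_k<t\le t_{k+1}.
\]
Equivalently, $\Phi_mS$ solves \eqref{e:lin} with $s-$ replaced by $\us$.

\begin{lem}\label{l:block}
Let $|\la|\le R$, and let $(S,X)$ be $(S_n^\la,X_n^\la)$ or
$(S^\la,X^\la)$. Then
\[
\E\sup_{t\le\tau}\|X(t)\|^2\le C,\qquad
\E\sup_{t\le\tau}\|X(t)-\Phi_mS(t)\|^2\le C/m,
\]
where $C$ depends only on $R$ and $\tau$.
\end{lem}

\begin{proof}
Let $\nu=h\sum_{\ell=1}^n\delta_{\ell h}$ in the first case, and let
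$\nu$ be Lebesgue measure in the second. The increments of $S$ are
independent, and their means and variances are bounded by $C\nu$. Split
$S$ into its mean and a martingale. Apply Cauchy--Schwarz to the first
part, and Doob's inequality and the $L^2$ isometry to the second. For
$Y$ predictable in the filtration of $S$, this gives
\begin{equation}\label{e:doob}
\E\sup_{u\le t}\Big\|\int_{(0,u]}dS(s)\,Y(s)\Big\|^2
\le C\int_{(0,t]}\E\|Y(s)\|^2\,\nu(ds).
\end{equation}

The function $f(t)=\E\sup_{u\le t}\|X(u)\|^2$ is finite. By
\eqref{e:lin} and \eqref{e:doob},
\[
f(t)\le4+C\int_{(0,t]}f(s-)\,\nu(ds)\le4+C\int_0^tf(s)\,ds ;
\]
in the discrete case the last step holds because $f$ is constant
between atoms. Gronwall's inequality proves the first claim.

For $\nu$-almost every $s$ the open interval $(\us,s)$ has
$\nu$-measure at most $\tau/m$. Using \eqref{e:doob} on that interval,
we get $\E\|X(s-)-X(\us)\|^2\le C/m$. Now the error $e=X-\Phi_mS$
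satisfies
\[
e(t)=\int_{(0,t]}dS(s)\,\big[X(s-)-X(\us)+e(\us)\big].
\]
As before, the finite function $f(t)=\E\sup_{u\le t}\|e(u)\|^2$ obeys
$f(t)\le C/m+C\int_0^tf$, and Gronwall's inequality proves the second
claim.
\end{proof}

If $F$ is entire in $\la$, Cauchy's formula bounds $\|F^\la(t)\|$ for
$|\la|\le R$ by twice its average over the circle of radius $2R$.
Consequently
\begin{equation}\label{e:cauchy}
\E\|F\|_R^2\le4\sup_{|\la|=2R}\E\sup_{t\le\tau}\|F^\la(t)\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Each $\Phi_mS$ is a polynomial in $\la$ with coefficients continuous in
$t$. By Lemma \ref{l:block} and \eqref{e:cauchy},
$\E\|\Phi_{2m}S-\Phi_mS\|_R^2\le C/m$. So along powers of two, $\Phi_mS$
converges almost surely in every norm $\|\cdot\|_R$. The limit is
jointly continuous and entire in $\la$. By the lemma it equals $X^\la$
almost surely for each $\la$, and we take it as our version of $X$. Any
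time horizon can be used in place of $\tau$, and continuous versions
agree where they overlap. This proves the first assertion.

Now $X$ and $X_n$ are both entire in $\la$, so the lemma and
\eqref{e:cauchy} bound the two outer terms in
\[
\|X_n-X\|_R\le\|X_n-\Phi_mS_n\|_R+\|\Phi_mS_n-\Phi_mS\|_R
+\|\Phi_mS-X\|_R
\]
by $C/\sqrt m$ in $L^2$, uniformly in $n$. For fixed $m$ the middle term
tends to $0$ almost surely by \eqref{e:donsker}, since $\Phi_mS$ is a
product of at most $m$ factors of the form $I+S(b)-S(a)$. Let
$n\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Convergence of the eigenvalue process}\label{s:points}

\begin{proof}[Proof of Theorem \ref{t:deloc}]
Lemma \ref{l:block} and \eqref{e:cauchy} give $\E\|X_n\|_R^2\le C$ for
each $R$. Since
\begin{equation}\label{e:M}
M_\ell^{\tau\la}=ZD^\ell X_n^\la(\ell h)Z^{-1},
\end{equation}
Markov's inequality gives the bound on the transfer matrices. The rest
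is as in \cite{KVV}. The vectors $\Psi_\ell=(\psi_{\ell+1},\psi_\ell)^T$
satisfy $\Psi_k=M_kM_\ell^{-1}\Psi_\ell$, and
$\|M_\ell^{-1}\|=\|M_\ell\|$ because $\det M_\ell=1$. So
$|\Psi_k|^2<t^2|\Psi_\ell|^2$. Sum over $k$ or over $\ell$, and use
$\sum_{k=0}^n|\Psi_k|^2=2$.
\end{proof}

\subsection*{The phase function}

Let $\la$ be real. The increments of $S^\la$ and $S_n^\la$ have the form
$\left(\begin{smallmatrix}a&b\\\bar b&\bar a\end{smallmatrix}\right)$,
and hence so do $X^\la$ and $X^\la_n$. Put $q=X_{11}-X_{12}$, and define
$q_n$ likewise from $X_n$. If $(u_{\ell+1},u_\ell)^T$ is the first column
of $M_\ell^{\tau\la}$, then \eqref{e:M} gives
\begin{equation}\label{e:u}
u_{\ell+1}-zu_\ell=\bar z^\ell q_n^\la(\ell h),\qquad\text{so that}\qquad
[M_n^{\tau\la}]_{11}=-\rho\im\big[\bar z^{n+1}q_n^\la(\tau)\big].
\end{equation}
The limit satisfies
\[
dq^\la=\tfrac12\big(i\la q^\la dt+iq^\la d\cB-\bar q^\la d\cW\big),
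\qquad q^\la(0)=1 .
\]
For real $\la,\mu$, the martingale terms and the It\^o correction in
$d(\bar q^\la q^\mu)$ are real. This gives the Wronskian identity
\[
\im[\bar q^\la q^\mu](t)=\frac{\mu-\la}2\int_0^t\re[\bar q^\la q^\mu]\,ds .
\]
By continuity it holds almost surely for all $\la,\mu,t$ at once.
Differentiating at $\mu=\la$ gives
$\im[\bar q^\la\partial_\la q^\la](t)=\frac12\int_0^t|q^\la|^2ds$,
which is positive for $t>0$. Thus $q$ never vanishes. The phase
$\varphi^\la(t)=2\arg q^\la(t)$, chosen continuous with
$\varphi^\la(0)=0$, is real-analytic in $\la$, and
$\partial_\la\varphi^\la(t)>0$ for $t>0$. It\^o's formula for $\log q$
gives
\begin{equation}\label{e:ito}
d\varphi^\la=\la\,dt+d\cB+\re[e^{-i\varphi^\la}i\,d\cW]
-\tfrac14\im[e^{-2i\varphi^\la}(d\cW)^2].
\end{equation}

\begin{proof}[Proof of Corollary \ref{c:zeros}]
The convergence of the matrices is immediate from Theorem \ref{t:main}.
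Let $z^{n_j+1}\to\zeta$. By \eqref{e:u}, for real $\la$ the limit of
$[M^\la_{n_j}]_{11}$ is $-\rho\im[\bar\zeta q^{\la/\tau}(\tau)]$. Since
$\partial_\la\varphi>0$, this function is not identically zero, and its
real zeros are simple. They form the set
\begin{equation}\label{e:set}
\{\la\in\R:e^{i\varphi^{\la/\tau}(\tau)}=\zeta^2\}.
\end{equation}
Apply Hurwitz's theorem along almost surely convergent subsequences. It
shows that there are no other zeros, and that $\Lambda_{n_j}$ converges
vaguely to this set in probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:sch}]
For $E\neq0$ we have $(d\cW)^2=0$, and $i\cW$ has the same law as $\cW$.
So \eqref{e:ito} provides a solution of \eqref{e:phi} with the stated
properties. It is unique because the coefficients are Lipschitz.

Every subsequence has a further one along which $z^n$ converges and
$\arg(z^{2n+2})\in[0,2\pi)$ tends to some $\theta$. By \eqref{e:set},
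$\Lambda_n-\arg(z^{2n+2})$ then converges to
$\{\la:\varphi^{(\la+\theta)/\tau}(\tau)-\theta\in2\pi\Z\}$. As noted in
\cite{KVV}, the family $\varphi^{\la+c}(t)-ct$ solves \eqref{e:phi} with
the noise $e^{-ict}d\cW$, so it has the law of $\varphi^\la(t)$. Taking
$c=\theta/\tau$ identifies the limit as $\sch$.
\end{proof}

For $E=0$ the limit is still \eqref{e:set}, with $\zeta^2=(-1)^{n_j+1}$.
Equation \eqref{e:ito} then reads
$d\varphi=\la\,dt+d\cB-\cos\varphi\,d\cB_2-\frac14\sin2\varphi\,dt$. (The
last drift is printed as $\frac14\cos2\varphi$ in the arXiv version of
\cite{KVV}.)

\section{The limit theorem for the decaying model}\label{s:decay}

Theorem \ref{t:main} does not reach the sites where the potential is
large. For these we use the following bound. Its proof combines the
Pr\"ufer variables of \cite{KLS} with a perturbed test function, a
standard averaging device \cite{Ku}.

\begin{lem}\label{l:tail}
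Let $y_0=0$, $y_1=1$ and
$y_{k+1}=(\mu-\sigma\omega_k/\sqrt k)\,y_k-y_{k-1}$. Then
\[
\E\,\frac{y_k^2}{y_N^2+y_{N+1}^2}\le C\qquad\text{for all }1\le k\le N,
\]
uniformly for $\mu$ in a compact subset of $(-2,2)\setminus\{0\}$.
\end{lem}

\begin{proof}
Write $\mu=2\cos\kappa$ and $r_ke^{i\theta_k}=e^{i\kappa}y_k-y_{k-1}$.
Then $r_k^2$ is comparable to $y_k^2+y_{k-1}^2$, and
\[
r_{k+1}e^{i\theta_{k+1}}=r_ke^{i\kappa}(e^{i\theta_k}-x_k\sin\theta_k),
\qquad x_k=\frac{\sigma\omega_k}{\sqrt k\,\sin\kappa}.
\]
Up to the rotation, this step is a shear of size $|x_k|$. So
$\theta_{k+1}=\theta_k+\kappa+O(|x_k|)$ modulo $2\pi$, and
$J_k=r_k^2/r_{k+1}^2$ is at most $(1+|x_k|)^2$. Taylor expansion gives
\[
J_k=\frac1{1-x_k\sin2\theta_k+x_k^2\sin^2\theta_k}
=1+x_k\sin2\theta_k+x_k^2\gamma(\theta_k)+O(|x_k|^3),
\]
where $\gamma(\theta)=\frac12(\cos2\theta-\cos4\theta)$. By the bound on
$J_k$, the error term is valid for large $x_k$ too.

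Since $e^{4i\kappa}\ne1$, there is a real trigonometric polynomial
$\Gamma$, with uniformly bounded coefficients, such that
\[
\Gamma(\theta)-\Gamma(\theta+\kappa)=(\sigma/\sin\kappa)^2\,\gamma(\theta).
\]
Let $\E_k$ denote expectation given $\omega_1,\dots,\omega_{k-1}$. We
have $J_k\Gamma(\theta_{k+1})=\Gamma(\theta_k+\kappa)+O(|x_k|+x_k^2)$,
and therefore
\[
\E_k\Big[J_k\Big(1+\frac{\Gamma(\theta_{k+1})}{k+1}\Big)\Big]
=1+\frac{\Gamma(\theta_k)}k+O(k^{-3/2}).
\]
So for $k$ beyond a fixed $k_0$, the quantity
$F_k=r_k^{-2}(1+\Gamma(\theta_k)/k)$ is comparable to $r_k^{-2}$, and
$\E_kF_{k+1}\le(1+Ck^{-3/2})F_k$. Iterating gives
$\E_k[r_k^2/r_{N+1}^2]\le C$. Each of the first $k_0$ steps costs only a
constant factor, since $\E_kJ_k\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Fix $0<\eps<1/2$. Repeat Section \ref{s:transfer} on $[0,1-\eps]$, with
$h=1/n$, without rescaling $\la$, and with $\rho v_\ell$ in place of
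$\sqrt h\,\omega_\ell$. The variances $\tau/(n+1-\ell)$ are at most
$\tau h/\eps$, so Lemma \ref{l:block} holds with $C$ depending also on
$\eps$. Their sum over $\ell\le nt$ tends to $\int_0^t\tau\,ds/(1-s)$.
The same sums weighted by $z^{2\ell}$ or $z^{4\ell}$ are $O(1/n)$, by
summation by parts. This gives the analogue of \eqref{e:donsker}, and
with it the first claim. We work in the resulting coupling, enlarged to
carry the rest of the potential and of the Brownian motions.

The phase $\varphi^\la$ is defined as before. It satisfies
\eqref{e:ito} with the noise multiplied by $\sqrt{\tau/(1-t)}$. The
difference $\varphi^\la-\varphi^0$ has drift $\la\,dt$ and is driven by
$\sqrt{\tau/(1-t)}\;ie^{-i\varphi^0}d\cW$. The real and imaginary parts
of this noise are orthogonal, each with quadratic variation
$\frac\tau2\log\frac1{1-t}$. The substitution $t=1-e^{-\beta s/4}$ with
$\beta=8/\tau$ therefore leads to \eqref{e:sine}. Hence
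\begin{equation}\label{e:g}
\varphi^\la(t)-\varphi^0(t)\to2\pi g(\la)\qquad\text{almost surely as }
t\uparrow1 .
\end{equation}

Let $\ell=\lfloor n(1-\eps)\rfloor$. Solve the eigenvalue recursion at
energy $E+\la/(\rho n)$ from the left, with $(u_0,u_1)=(0,1)$, and from
the right, with $(\tilde u_{n+1},\tilde u_n)=(0,1)$. Define, continuously
in $\la\in\R$,
\[
\phi(\la)=2\arg(u_{\ell+1}-zu_\ell),\qquad
\tilde\phi(\la)=2\arg(\tilde u_{\ell+1}-z\tilde u_\ell).
\]
These phases depend on disjoint sets of sites, so they are independent.
The two solutions are proportional, that is, $\la\in\Lambda_n$, exactly
when $\phi(\la)-\tilde\phi(\la)\in2\pi\Z$. Differentiating the recursion
shows that $u'_{j+1}u_j-u_{j+1}u'_j$ increases by $u_j^2/(\rho n)$ at
step $j$, and likewise for $\tilde u$. It follows that
\[
\phi'=\frac2{\rho^2n}\,
\frac{\sum_{j=1}^{\ell}u_j^2}{|u_{\ell+1}-zu_\ell|^2},\qquad
\tilde\phi'=-\frac2{\rho^2n}\,
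\frac{\sum_{j=\ell+1}^n\tilde u_j^2}{|\tilde u_{\ell+1}-z\tilde u_\ell|^2}.
\]
In particular $\phi-\tilde\phi$ is strictly increasing. Let
$\Theta\in[0,2\pi)$ be $\phi(0)-\tilde\phi(0)$ modulo $2\pi$. The counting
function of $\Lambda_n$, normalized to vanish at $0$, is then
\[
g_n(\la)=\Big\lfloor\frac{\Theta+[\phi(\la)-\phi(0)]
-[\tilde\phi(\la)-\tilde\phi(0)]}{2\pi}\Big\rfloor .
\]
Fix $\la$ and $0<\eta<1$. We control the three terms in turn.

\begin{enumerate}
\item[(i)] By \eqref{e:u} and the uniform convergence of $q_n$ to the
nonvanishing function $q$, the difference $\phi(\la)-\phi(0)$ tends in
probability to $\varphi^\la(1-\eps)-\varphi^0(1-\eps)$.

\item[(ii)] Lemma \ref{l:tail} applies to $y_k=\tilde u_{n+1-k}$ with
$N=n-\ell$. Integrating $\tilde\phi'$ gives
$\E|\tilde\phi(\la)-\tilde\phi(0)|\le C\eps|\la|$ for large $n$, with $C$
independent of $\eps$.

\item[(iii)] By \eqref{e:u}, $\phi(0)+2\ell\arg z$ tends in probability to
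$\varphi^0(1-\eps)$ modulo $2\pi$. This limit is normal with variance
$\frac32\tau\log(1/\eps)$, so its density modulo $2\pi$ is bounded
uniformly in $\eps<1/2$. Conditioning on the independent variable
$\tilde\phi(0)$, we get
$\Prob(\Theta\notin(\eta,2\pi-\eta))\le C\eta+o(1)$ as $n\to\infty$.
\end{enumerate}

If $\eta<\Theta<2\pi-\eta$, and the two square brackets are within
$\eta/2$ of $2\pi g(\la)$ and of $0$ respectively, then
$g_n(\la)=g(\la)$. Thus
\begin{multline*}
\limsup_{n\to\infty}\Prob\big(g_n(\la)\ne g(\la)\big)\le
C\eta+\frac{C\eps|\la|}\eta\\
+\Prob\big(|\varphi^\la(1-\eps)-\varphi^0(1-\eps)-2\pi g(\la)|>\eta/3\big).
\end{multline*}
By \eqref{e:g}, the right side vanishes as $\eps\to0$ and then
$\eta\to0$. The coupling depends on $\eps$, but the laws of $g_n$ and $g$
do not. A union bound over finitely many $\la$ shows that the finite
dimensional distributions of $g_n$ converge to those of $g$. Hence
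$\Lambda_n\Rightarrow\sine$.
\end{proof}

\end{document}
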